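# Gumbel Max-Min and Min-Max without Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Max-Min and the Min-Max of a large random matrix are known to follow Gumbel statistics when the entries are independent and the dimensions are coupled geometrically. Here we remove both restrictions. The entries have an arbitrary continuous distribution, and they interact, within and across rows, through a log-concave law of bounded condition number. No mixing is assumed. For an $m\times n$ matrix with identically distributed rows, we prove that the Max-Min, measured on the entries' cumulative-hazard scale, is within $C/\ln m$ of the Gumbel law, uniformly in $n$. This rate is optimal. Dependence moves the location and multiplies the scale by a bounded factor, which tends to one when $\ln m=o(n)$, and in particular for square matrices. For unequal rows we identify the law that replaces the Gumbel.

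---

The Central Limit Theorem (CLT) owes much of its usefulness to two refinements: it survives weak dependence, and it comes with an error bound. Extreme-value theory has similar refinements. For example, the maximum of a stationary Gaussian sequence remains Gumbel when the correlations decay fast enough [1].

Passing from vectors to matrices, the natural extremes are the Max-Min, which is the largest of the row minima, and the Min-Max, which is the smallest of the column maxima. They give the guaranteed payoffs of a matrix game and the lifetimes of series-parallel and parallel-series systems. In these applications the entries are seldom independent.

For independent and identically distributed (IID) entries, limit-laws were found by Chernoff and Teicher [2], Kołowrocki [3], and Reis and Canto e Castro [4]. Eliazar, Metzler and Reuveni [5,6] showed that a geometric coupling of the dimensions yields Gumbel statistics for every entry distribution with a density.

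Less is known under dependence. Dębicki, Hashorva, Ji and Ling [7] obtained Gumbel and mixed-Gumbel laws for order statistics of a fixed number of independent stationary Gaussian processes. In matrix terms, their columns are independent and do not grow in number. Comparison bounds for Min-Max statistics appear in [7,8,9], but these compare two matrices and do not identify a limit when both dimensions grow.

The difficulty is that a winning row is a large deviation: all its $n$ entries must clear a level together. Even weak correlations change the probability of this event by an exponential factor, so the dependent matrix cannot be replaced by an IID one. Does Gumbel universality survive nonetheless?

Here we show that it does, for a broad class of fully dependent matrices of any shape, and with an optimal error bound. The limit-laws of [5,6] are recovered as the independent case. We describe the setting, the approximations and their implementation, and then state and discuss the limit-laws. The proofs are in the Appendix.

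***Setting.***—Fix $\kappa\ge1$. A random vector is *$\kappa$-regular* if it has a density $e^{-V}$, with $V\in C^2$ and

$$I\le\nabla^2V\le\kappa I\quad\text{everywhere.}\tag{1}$$

Let $(Y_{i,j})$ be a $\kappa$-regular vector in $\mathbb R^{m\times n}$ whose entries share a distribution function $F_0$. Let $F$ be any continuous distribution function. We consider the matrix $\mathbf M$ with entries

$$X_{i,j}=F^{-1}\big(F_0(Y_{i,j})\big),\tag{2}$$

and call it a *$\kappa$-regular matrix*. Each entry has distribution $F$, and Eq. (1) constrains only the dependence. Up to a rescaling of $Y$, the class includes:

- Every IID matrix with a continuous $F$. Here $Y$ is standard Normal and $\kappa=1$.
- Every Gaussian dependence whose correlation matrix has condition number at most $\kappa$. This covers stationary fields with spectral density bounded above and away from zero, even when their correlations are not summable.
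- Anharmonic fields on the $m\times n$ torus, with $V=\sum_e a(y_e)+\sum_{e\sim e'}b(y_e-y_{e'})$, $b$ even, $1\le a''\le A$ and $0\le b''\le B$. Here $\kappa=A+8B$.

Write $\wedge_i=\min_jX_{i,j}$ and $\vee_j=\max_iX_{i,j}$. The Max-Min is $\wedge_{\max}=\max_i\wedge_i$, and the Min-Max is $\vee_{\min}=\min_j\vee_j$. Let $\bar F=1-F$, and let $\Lambda=-\ln\bar F$ be the entries' cumulative hazard. The *exponent* $\Theta_i$ of row $i$ is defined by

$$\Pr(\wedge_i>x)=\exp\big[-n\,\Theta_i(\Lambda(x))\big].\tag{3}$$

It does not depend on $F$, and for IID entries $\Theta_i(u)=u$. It is a finite-$n$ version of a persistence exponent [10]. For $m\ge2$, an *anchor* $x_*$ is a level that one row clears on average:

$$\sum_{i=1}^m\Pr(\wedge_i>x_*)=1 .\tag{4}$$

The value $u_*=\Lambda(x_*)$ is unique. Set $p_i=\Pr(\wedge_i>x_*)$ and $\theta_i=\Theta_i'(u_*)$. When the rows are identically distributed we write $\Theta$ and $\theta$.

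Throughout, $Z$ is a standard Gumbel variable, with distribution function $G(x)=\exp(-e^{-x})$. The constants $c,C>0$ depend only on $\kappa$ unless stated otherwise, and $a\asymp b$ means $cb\le a\le Cb$.

***Approximations.***—Suppose that the rows are identically distributed, and that $F$ has a positive density $f$ at the anchor. In the regimes of the Corollary below,

$$\wedge_{\max}\simeq x_*+\frac{1}{\theta\alpha n}\,Z,\qquad \alpha=\frac{f(x_*)}{\bar F(x_*)}.\tag{5}$$

The class of $\kappa$-regular matrices is invariant under $\mathbf M\mapsto-\mathbf M^{\mathsf T}$, so every Max-Min result has a Min-Max counterpart. For identically distributed columns, and an anchor with $n\Pr(\vee_1\le x_*)=1$,

$$\vee_{\min}\simeq x_*-\frac{1}{\tilde\theta\beta m}\,Z,\qquad \beta=\frac{f(x_*)}{F(x_*)},\tag{6}$$

where $\tilde\theta$ is the factor $\theta$ of $-\mathbf M^{\mathsf T}$. Dependence within a row thus enters Eq. (5) through two numbers, $x_*$ and $\theta$. Dependence across rows does not enter it at all.

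***Implementation.***—Only the law of one row is needed. If the dimensions are given, solve $\Theta(u_*)=(\ln m)/n$ and then $\Lambda(x_*)=u_*$. If a target anchor is given, choose $n$ to set the size of the fluctuations and take $m\simeq\exp[n\Theta(\Lambda(x_*))]$.

As an example, let each row of $Y$ consist of $n/2$ independent Normal pairs with correlation $1/2$, and anchor at the median. We call this the *pair model*. A pair clears the median with probability $1/3$, so $\Theta(\ln2)=\frac12\ln3$. With $\varphi$ the standard Normal density, the hazard rate at zero is $3\varphi(0)$ for the minimum of a pair and $2\varphi(0)$ for a single entry. Hence $\theta=3/4$. The design therefore needs $3^{n/2}$ rows, against $2^n$ for IID entries, and its fluctuations are larger by the factor $4/3$.

***Limit-laws.***—The main result needs no density and no relation between $m$ and $n$.

**Theorem 1.** *Let $\mathbf M$ be $\kappa$-regular with identically distributed rows. Then $c\le\theta\le C$, and for all $m\ge2$ and $n\ge1$,*

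$$\sup_x\Big|\Pr\big[\theta n\big(\Lambda(\wedge_{\max})-u_*\big)\le x\big]-G(x)\Big|\le\frac{C}{\ln m}.\tag{7}$$

On the original scale of the entries we obtain the following.

**Corollary.** *Consider $\kappa$-regular matrices with identically distributed rows.*

*(i) Fix $F$ and a point $x_*$ with $0<F(x_*)<1$ and $0<F'(x_*)<\infty$. Put $\alpha=\Lambda'(x_*)$ and $\theta=\Theta'(\Lambda(x_*))$. If $n\to\infty$ and $m\Pr(\wedge_1>x_*)\to1$, then*

$$\Pr\big[\theta\alpha n(\wedge_{\max}-x_*)\le x\big]\to G(x).\tag{8}$$

*Moreover, the points $\theta\alpha n(\wedge_i-x_*)$ converge in law to a Poisson process with intensity $e^{-x}$.*

*(ii) Let $x_*$ satisfy Eq. (4). Suppose that on the interval where $u_*/2\le\Lambda\le2u_*$ we have $\Lambda\in C^2$, $\Lambda'>0$ and $\Lambda|\Lambda''|\le A\Lambda'^2$. Then, for all $m\geq2$, $n$ and $x$, the two sides of Eq. (8) differ by at most $C/\ln m$, where $C$ depends only on $\kappa$ and $A$.*

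For IID entries $\theta=1$ and $\Pr(\wedge_1>x_*)=\bar F(x_*)^n$, so part (i) reduces to the limit-laws of [5,6]. Part (ii) covers, for example, Normal, Exponential and Weibull entries in matrices of every shape.

The rows need not be identically distributed.

**Theorem 2.** *For every $\kappa$-regular matrix with $m\ge2$ we have $c\le\theta_i\le C$, and*

$$\sup_x\Big|\Pr\big[n\big(\Lambda(\wedge_{\max})-u_*\big)\le x\big]-\exp\Big(-\sum_{i=1}^mp_ie^{-\theta_ix}\Big)\Big|\le\frac{C}{\ln m}.\tag{9}$$

*If $m\to\infty$ and $\ln m=o(n)$, then $\max_i|\theta_i-1|\to0$ and $nu_*/\ln m\to1$. Consequently $n(\Lambda(\wedge_{\max})-u_*)$ converges in law to $Z$.*

In particular, the Max-Min and the Min-Max of large square $\kappa$-regular matrices are always Gumbel on their hazard scales, with the IID scale factor.

Two results underlie these theorems. The first is a law of rare events that makes no reference to minima or to distances between coordinates.

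**Proposition 1.** *Partition the coordinates of a $\kappa$-regular vector into $m$ blocks. Let $A_i$ be any event determined by block $i$, with probability $p_i\in(0,\frac12]$, and put $\lambda=\sum_i p_i$. Then*

$$\Big|\Pr(\text{no }A_i\text{ occurs})-\prod_i(1-p_i)\Big|\le96\,\kappa^2(\kappa-1)\min(1,\lambda^{-2})\sum_i\frac{p_i}{\ln(1/p_i)} .\tag{10}$$

The second controls a single row, uniformly in its length.

**Proposition 2.** *The exponent $\Theta$ of any row of a $\kappa$-regular matrix is $C^2$ on $(0,\infty)$, and*

$$\frac u\kappa\le\Theta(u)\le\kappa u,\qquad c\le\Theta'(u)\le C,\qquad|\Theta''(u)|\le\frac Cu .\tag{11}$$

*Furthermore, for $u\le c$,*

$$|\Theta'(u)-1|\le\frac{C}{\ln\ln(1/u)} .\tag{12}$$

***Discussion.***—For IID entries, $n\Lambda(\wedge_i)$ is exactly Exponential, and Eq. (7) is elementary. The content of Theorem 1 is that the same form holds under dependence, where no exact formula is available.

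The rate $1/\ln m$ cannot be improved over the class, whatever location and scale are used. Take the pair model with independent rows, whose exponent does not depend on $n$. Since $\Theta(0+)=0$ and $\Theta(\ln2)\neq\Theta'(\ln2)\ln2$, there is a $u_0$ with $\Theta''(u_0)\ne0$. Put $m=\lceil e^{n\Theta(u_0)}\rceil$, and let $D$ be the distribution function of $n(\Lambda(\wedge_{\max})-u_0)$. Then $D(x)=(1-e^{-n\Theta(u_0+x/n)})^m$. The second difference of $-\ln(-\ln D)$ over $x=-1,0,1$ is therefore $\Theta''(u_0)/n+o(1/n)$, whereas it vanishes for every Gumbel law. The three values of $D$ stay away from $0$ and $1$. So the distance of $D$ from every Gumbel law is at least of order $1/n$, which is of order $1/\ln m$.

Neither bound in Eq. (1) can simply be dropped. For the lower bound, add one common Normal variable to all entries of an IID Normal matrix with $m=2^n$. The Hessian stays between $0$ and $I$, but the Max-Min converges to that Normal variable. For the upper bound, take $n=2$ and independent rows that are Normal pairs with correlation $-1+m^{-4}$. The Hessian stays above $I/2$. However, $\wedge_{\max}=-\min_i|X_{i,1}|+o(1/m)$ in probability, so $-m\wedge_{\max}$ is asymptotically Exponential.

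When $\ln m\asymp n$, unequal rows can destroy the Gumbel form. Stack, independently, $\lfloor2^n/2\rfloor$ IID rows and $\lfloor3^{n/2}/2\rfloor$ rows of the pair model. By Eq. (9), the distribution function of $n(\Lambda(\wedge_{\max})-\ln 2)$ tends to $\exp(-\frac12e^{-x}-\frac12e^{-3x/4})$. This is the two-component extreme-value law used in hydrology [11].

***Outlook.***—In the weakest-link picture, the results allow links to interact along a chain, and chains to interact with each other. The strongest of many statistically identical chains is still Gumbel, and its parameters can be read from one chain. The same holds for back-up systems with correlated copies, through Eq. (6). We have not treated non-convex interactions or discrete entries, and we have not optimized the dependence of the constants on $\kappa$.

## Appendix

### A. Preliminaries

We use the following standard facts.

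**(P1)** Regularity, with the same $\kappa$, is preserved by conditioning on some coordinates. It is also preserved by integrating some coordinates over a product of intervals and normalizing. The lower Hessian bound follows from Prékopa's theorem that marginals of log-concave functions are log-concave [12]. The upper bound holds because integrals of log-convex functions are log-convex. Differentiation under the integrals is justified by the Gaussian decay of $e^{-V}$.

**(P2)** A $\kappa$-regular law satisfies the Poincaré and log-Sobolev inequalities [13]:

$$\operatorname{Var}g\le E|\nabla g|^2,\qquad \operatorname{Ent}(g^2):=E\big[g^2\ln(g^2/Eg^2)\big]\le2E|\nabla g|^2 .$$

**(P3)** For a smooth, compactly supported vector field $\xi$, put $\delta\xi=\xi\cdot\nabla V-\operatorname{div}\xi$. Integration by parts gives

$$E[g\,\delta\xi]=E[\xi\cdot\nabla g],\qquad E(\delta\xi)^2=E\Big[\xi\cdot\nabla^2V\xi+\sum_{a,b}\partial_a\xi_b\,\partial_b\xi_a\Big].$$

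The functions $\delta\nabla\phi$, with $\phi\in C_c^\infty$, are dense among the mean-zero functions in $L^2(e^{-V})$ [14].

**(P4)** Partition the coordinates into blocks, and let $\operatorname{Var}_k$ be the variance given all blocks except $k$. Then, for $g\in L^2$,

$$\operatorname{Var}g\le\kappa\sum_kE\operatorname{Var}_kg .$$

This is the linearized form of an entropy inequality of Ascolani, Lavenant and Zanella [15]. Here is a direct proof. Let $\nabla_k$ be the gradient in block $k$, padded with zeros. Each $\delta\nabla_k\phi$ has mean zero given the other blocks, so

$$|E[g\,\delta\nabla\phi]|^2\le\sum_kE\operatorname{Var}_kg\cdot\sum_kE(\delta\nabla_k\phi)^2 .$$

By (P3) and Eq. (1), the last sum is at most $E[\kappa|\nabla\phi|^2+\|\nabla^2\phi\|_{\rm HS}^2]\le\kappa E(\delta\nabla\phi)^2$. Now let $\delta\nabla\phi\to g-Eg$.

### B. Proof of Proposition 1

Denote the blocks by $Y_1,\dots,Y_m$, and the blocks of $\nabla^2V$ by $V_{ik}$. Let $e^{-U_i}$ be the density of $Y_i$, and let $\delta_i$ be the operator of (P3) for this density. Put $I_i=\mathbf 1_{A_i}$, $f_i=I_i-p_i$ and $N=\sum_i I_i$.

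*Step 1: a rare event is nearly the divergence of a small field.* The logarithmic gain in this step is the one familiar from superconcentration [16]. Let $g(Y_i)$ be smooth with mean zero. Apply the entropy inequality $E[g^2\chi]\le\operatorname{Ent}(g^2)+Eg^2\ln Ee^\chi$ with $\chi=I_i\ln(1+1/p_i)$, for which $Ee^\chi=2$. By (P2),

$$\ln(1/p_i)\,E[I_ig^2]\le3E|\nabla g|^2 .$$

By Cauchy–Schwarz, $|E[f_ig]|\le\gamma_i(E|\nabla g|^2)^{1/2}$, where $\gamma_i^2=3p_i/\ln(1/p_i)$.

Given $\varepsilon>0$, use (P3) to choose $\xi_i=\nabla\phi_i(Y_i)$ such that $\tilde f_i=\delta_i\xi_i$ is within $\varepsilon$ of $f_i$ in $L^2$. Since $E|\xi_i|^2=E[\tilde f_i(\phi_i-E\phi_i)]$, the last bound and the Poincaré inequality give

$$E|\xi_i|^2\le(\gamma_i+\varepsilon)^2.\tag{B1}$$

*Step 2: two integrations by parts.* Put $r_i=\xi_i\cdot(\nabla_iV-\nabla U_i)$, so that $\tilde f_i+r_i=\delta\xi_i$. Let $i\ne k$, and let $H$ be a bounded function of the remaining blocks. Integration by parts in block $i$ gives $E[H(\tilde f_i+r_i)\tilde f_k]=0$. Integration by parts in block $k$ gives $E[Hr_i(\tilde f_k+r_k)]=E[H\,\xi_i\cdot V_{ik}\xi_k]$. Subtracting,

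$$E[H\tilde f_i\tilde f_k]=E\big[H(r_ir_k-\xi_i\cdot V_{ik}\xi_k)\big].\tag{B2}$$

*Step 3: summing the remainders.* Let $\zeta_i(Y_i)$ be any bounded measurable fields. Put

$$\sigma_i=\zeta_i\cdot(\nabla_iV-\nabla U_i),\qquad R=\sum_i\sigma_i,\qquad Q=\sum_iE|\zeta_i|^2 .$$

Differentiating $e^{-U_i}$ gives

$$E[\nabla_iV|Y_i]=\nabla U_i,\qquad\operatorname{Cov}(\nabla_iV|Y_i)=E[V_{ii}|Y_i]-\nabla^2U_i\le(\kappa-1)I .$$

So $ER=0$ and $\sum_iE\sigma_i^2\le(\kappa-1)Q$.

The gradient of $R-\sigma_k$ in block $k$ is $\sum_{i\ne k}V_{ki}\zeta_i$. The off-diagonal block part of $\nabla^2V$ has norm at most $\kappa-1$, being a difference of two symmetric matrices with spectra in $[1,\kappa]$. Apply (P4), and then the conditional Poincaré inequality to $R-\sigma_k$:

$$ER^2\le2\kappa\sum_kE\Big[\sigma_k^2+\Big|\sum_{i\neq k}V_{ki}\zeta_i\Big|^2\Big]\le2\kappa^2(\kappa-1)Q .$$

Mark a second such family with primes. Writing $\sum_{i\ne k}\sigma_i\sigma_k'=RR'-\sum_i\sigma_i\sigma_i'$, Cauchy–Schwarz gives

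$$E\Big|\sum_{i\ne k}\big(\sigma_i\sigma_k'-\zeta_i\cdot V_{ik}\zeta_k'\big)\Big|\le4\kappa^2(\kappa-1)\sqrt{QQ'} .\tag{B3}$$

*Step 4: interpolation.* Let $M(z)=E\prod_l(1-p_l-zf_l)$. Then $M(0)=\prod_l(1-p_l)$, $M'(0)=0$ and $M(1)=\Pr(N=0)$.

Fix $z\in(0,1)$ and put $w=1-z$. The $l$-th factor equals $w^{I_l}b_l$, where $b_l=1-wp_l$ if $I_l=0$ and $b_l=1-p_l$ if $I_l=1$. In both cases $\frac12\le b_l\le e^{-wp_l}$. Thus

$$M''(z)=\sum_{i\ne k}E[H_{ik}f_if_k],\qquad H_{ik}=\prod_{l\ne i,k}w^{I_l}b_l .$$

The weight $H_{ik}$ does not depend on blocks $i$ and $k$, and it can be written as

$$H_{ik}=\sum_{a,a'\in\{0,1\}}K_{a+a'}\,\frac{\mathbf 1\{I_i=a\}}{b_i}\,\frac{\mathbf 1\{I_k=a'\}}{b_k},\qquad K_j=w^{(N-j)_+}\prod_lb_l .$$

The variables $K_j$ lie in $[0,e^{-w\lambda}]$, and they are the same for all pairs $i,k$.

Apply Eq. (B2) with $H=H_{ik}$. Then apply Eq. (B3) to the families $\zeta_i^a=\xi_i\mathbf 1\{I_i=a\}/b_i$, for which

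$$(\sqrt{Q^0}+\sqrt{Q^1})^2\le8\sum_iE|\xi_i|^2 .$$

Using Eq. (B1) and letting $\varepsilon\to0$, we get

$$|M''(z)|\le32\kappa^2(\kappa-1)e^{-w\lambda}\sum_i\gamma_i^2 .$$

Finally, $M(1)-M(0)=\int_0^1(1-z)M''(z)\,dz$ and $\int_0^1we^{-w\lambda}dw\le\min(1,\lambda^{-2})$. This proves Eq. (10). ∎

### C. Proof of Proposition 2

Let $W\in\mathbb R^n$ be a row of $Y$. By (P1) its law $\mu$ is $\kappa$-regular, and in this section $V$ denotes its potential. Define

$$\psi_0=-\ln(1-F_0),\qquad\Psi(\mathbf t)=-\ln\Pr(W_j>t_j\text{ for all }j),\qquad\psi(s)=\Psi(s\mathbf 1).$$

These functions are $C^2$, and they are convex by Prékopa's theorem. Put $h_0=\psi_0'$, $h=\psi'$ and $u=\psi_0(s)$, so that $\Theta(u)=\psi(s)/n$.

Let $\nu$ be the law of $W$ given $\min_jW_j>s$. Denote its marginals by $\nu_j$ and their densities on $[s,\infty)$ by $\rho_j$. Then

$$\partial_j\Psi(s\mathbf 1)=\rho_j(s),\qquad h(s)=\sum_j\rho_j(s).$$

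Let $\eta(r)=r\sqrt{\ln(e/r)}$ for $r\le1$ and $\eta(r)=\sqrt r$ for $r\ge1$. Put $\omega=\min(\eta,1)$. Both functions are concave and nondecreasing, and they vanish at zero.

*Step 1: one entry.* We recall the classical comparison with the Normal law. Let $J=F_0'\circ F_0^{-1}$, and let $J_N$ be the same function for the standard Normal law. Both vanish at $0$ and $1$, and

$$1\le-JJ''\le\kappa,\qquad -J_NJ_N''=1 .$$

Neither $J_N-J$ nor $J-\sqrt\kappa J_N$ can have a positive maximum, because its second derivative would be positive there. So $J\asymp J_N$. Now $J_N(q)=J_N(1-q)\asymp q\sqrt{\ln(1/q)}$ for $q\le\frac12$, and $h_0(s)=e^uJ(1-e^{-u})$. Hence

$$h_0(s)\asymp\eta(u).\tag{C1}$$

*Step 2: the size of $\Theta$.* We use triangular transport, in the manner of [17,15]. For Gaussian laws, the resulting orthant bounds follow from [18].

Let $T$ be a map such that $T_j$ depends only on $y_1,\dots,y_j$, and is $C^1$ in $y_j$ with positive derivative. Assume $E|T(W)|^2<\infty$. Put

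$$D_j=E[\partial_jT_j-1-\ln\partial_jT_j]\ge0,\qquad Q_j=E(T_j-W_j)^2 .$$

By a change of variables, the relative entropy of the image law $T\mu$ is

$$\mathrm{KL}(T\mu\|\mu)=E\Big[V(T)-V(W)-\sum_j\ln\partial_jT_j\Big].$$

Integration by parts gives $E[(T_j-W_j)\partial_jV]=E[\partial_jT_j-1]$. Here the boundary terms vanish along a sequence, by integrability, and $\partial_jT_j>0$ permits monotone convergence. Taylor's formula and Eq. (1) then give

$$\sum_j\big(D_j+\tfrac12Q_j\big)\le\mathrm{KL}(T\mu\|\mu)\le\sum_j\big(D_j+\tfrac\kappa2Q_j\big).\tag{C2}$$

First let $T_j$ be the increasing map from the marginal $\mu_j$ to $\mu_j$ conditioned on $(t_j,\infty)$. In dimension one, Eq. (C2) gives $D_j+\frac12Q_j\le\psi_0(t_j)$. The law $T\mu$ is supported on the orthant above $\mathbf t$, so

$$\Psi(\mathbf t)\le\mathrm{KL}(T\mu\|\mu)\le\kappa\sum_j\psi_0(t_j).\tag{C3}$$

Next let $T$ be the Knothe map from $\mu$ to $\nu$. Its $j$-th component sends $\mu(\cdot\,|\,y_{<j})$ increasingly onto $\nu(\cdot\,|\,T_{<j}(y))$. Apply the upper bound of Eq. (C2), in dimension one, to these conditional laws, and average over $y_{<j}$. Joint convexity of relative entropy gives $\mathrm{KL}(\nu_j\|\mu_j)\le D_j+\frac\kappa2Q_j$. By the lower bound of Eq. (C2),

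$$\sum_j\mathrm{KL}(\nu_j\|\mu_j)\le\kappa\,\mathrm{KL}(\nu\|\mu)=\kappa\psi(s).\tag{C4}$$

Each term on the left is at least $u$, since $\nu_j$ is supported on $(s,\infty)$. Together, Eqs. (C3) and (C4) give $u/\kappa\le\Theta(u)\le\kappa u$.

*Step 3: the slope.* Define $s_\pm$ by $\psi_0(s_-)=u/(2\kappa^2)$ and $\psi_0(s_+)=2u$. By Eq. (C1), $s-s_-\le Cu/\eta(u)$ and $s_+-s\ge cu/\eta(u)$. By Step 2, $\psi(s)-\psi(s_-)\ge nu/(2\kappa)$ and $\psi(s_+)\le2\kappa nu$. Convexity places $h(s)$ between the two secant slopes. Therefore $h(s)\asymp n\eta(u)$, and $\Theta'=h/(nh_0)\asymp1$.

*Step 4: the curvature.* Choose $\ell_j\in(0,1]$, and put $\chi_j(y)=(1-(y-s)/\ell_j)_+$ for $y\ge s$. For small $|t|$, the map $y_j\mapsto y_j+t\chi_j(y_j)$ sends $(s,\infty)$ bijectively onto $(s+t,\infty)$. A change of variables and Jensen's inequality give

$$\psi(s+t)-\psi(s)\le E_\nu\Big[V(W+t\chi)-V(W)-\sum_j\ln(1+t\chi_j')\Big].$$

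Add the inequalities for $t$ and $-t$, divide by $t^2$, and let $t\to0$:

$$h'(s)\le\sum_j(\kappa+\ell_j^{-2})\,\nu(W_j\le s+\ell_j).\tag{C5}$$

We bound the $j$-th term by $C\omega(r)$, where $r=\rho_j(s)$. If $r\ge1$, take $\ell_j=1$. If $r<1$, take $\ell_j=[\ln(e/r)]^{-1/2}$, and let $a$ be the positive part of $(\ln\rho_j)'(s)$. By (P1), $-\kappa\le(\ln\rho_j)''\le0$. So, when $a>0$,

$$1\ge r\int_0^\infty e^{ay-\kappa y^2/2}dy\ge c\,re^{a^2/(2\kappa)} .$$

Thus $a\ell_j\le C$, and concavity of $\ln\rho_j$ gives $\rho_j\le Cr$ on $[s,s+\ell_j]$. The term is then at most $Cr/\ell_j=C\omega(r)$, as claimed.

The definitions give $\omega(\eta(u))\le\eta(u)^2/u$. By concavity of $\omega$, Step 3 and Eq. (C1),

$$0\le h'(s)\le Cn\,\omega(h/n)\le Cn\,h_0^2/u .$$

The case $n=1$ reads $0\le h_0'\le Ch_0^2/u$. Since

$$\Theta''=\frac{h'}{nh_0^2}-\Theta'\,\frac{h_0'}{h_0^2},$$

Eq. (11) follows.

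*Step 5: small $u$.* Put $b=\sqrt{\ln(e/u)}$ and $\ell=b^{-1/4}$, and take $u$ small. By Eq. (C1), $h_0(s)\asymp ub$, and $(\ln\psi_0)'\le Cb$ on $[s,\infty)$. Hence $\psi_0(s+4\ell)\le1$, and $F_0'=h_0e^{-\psi_0}\ge cub$ on $[s,s+4\ell]$.

Let $B$ be the set of indices $j$ with $\mathrm{KL}(\nu_j\|\mu_j)>u/\ell$. By Eq. (C4) and Step 2, $|B|\le\kappa^2n\ell$.

For $j\notin B$, put $g=\ln(\rho_j/F_0')$ on $[s,\infty)$. Then $|g''|\le\kappa$, and

$$\int_s^\infty(ge^g-e^g+1)F_0'\,dy\le u/\ell .$$

The integrand is nonnegative. So each of the intervals $[s+\ell,s+2\ell]$ and $[s+3\ell,s+4\ell]$ contains a point where $ge^g-e^g+1\le C/(b\ell^2)=C\ell^2$, and hence $|g|\le C\ell$. Linear extrapolation from these two points gives $|g(s)|\le C\ell$. Therefore

$$\rho_j(s)/h_0(s)=e^{g(s)-u}=1+O(\ell).$$

For the indices in $B$, define $\Delta$ by $\psi_0(s+\Delta)=u/\ell$, so that $\Delta\ge c\ln(1/\ell)/b$. Convexity of $\Psi$ and Eq. (C3) give

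$$\Delta\sum_{j\in B}\rho_j(s)\le\Psi(s\mathbf 1+\Delta\mathbf 1_B)\le\kappa\big(nu+|B|u/\ell\big)\le Cnu .$$

These indices thus contribute at most $C/\ln(1/\ell)$ to $\Theta'(u)=\sum_j\rho_j(s)/(nh_0(s))$. This proves Eq. (12). ∎

### D. Proofs of the limit-laws

Put $L=\ln m$. By enlarging $C$, we may assume that $m$ is large. Let $\lambda(u)=\sum_ie^{-n\Theta_i(u)}$ for $u>0$, and $\lambda(u)=m$ otherwise.

*Decoupling the rows.* If $\lambda(u)\le\sqrt m$, then Eq. (11) gives $nu\ge L/(2\kappa)$. So each event $\{\Lambda(\wedge_i)>u\}$ has probability $\pi_i\le m^{-1/(2\kappa^2)}$. Also,

$$\Big|\prod_i(1-\pi_i)-e^{-\lambda(u)}\Big|\le e^{-\lambda(u)}\sum_i\pi_i^2\le\max_i\pi_i .$$

Proposition 1, with the rows as blocks, gives

$$\big|\Pr[\Lambda(\wedge_{\max})\le u]-e^{-\lambda(u)}\big|\le C/L .\tag{D1}$$

Both terms are monotone in $u$, so this extends to all $u$.

*A comparison.* Let $\phi$ and $q$ be nondecreasing, with $\phi$ continuous and onto $\mathbb R$. Suppose that $|q-\phi|\le C\phi^2/L$ wherever $|\phi|\le\ln L$. Then

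$$\sup_x|G(q(x))-G(\phi(x))|\le C/L .\tag{D2}$$

Indeed, $G'(y)\le e^{-|y|}$, and $|q-\phi|\le1$ in that range. So the difference there is at most $C\phi^2e^{1-|\phi|}/L$. Outside that range, monotonicity puts both terms within $e/L$ of $0$, or both within $e/L$ of $1$.

*Theorems 1 and 2.* By Eqs. (4) and (11), $L/\kappa\le nu_*\le\kappa L$ and $\theta_i\asymp1$. For $|x|\le nu_*/2$, uniformly in $i$,

$$n\Theta_i(u_*+x/n)=n\Theta_i(u_*)+\theta_ix+O(x^2/L).$$

Take $q(x)=-\ln\lambda(u_*+x/n)$ and $\phi(x)=-\ln\sum_ip_ie^{-\theta_ix}$. Then $q=\phi+O(x^2/L)$ in this range. Moreover $\phi(0)=0$ and $\phi'\asymp1$, so $|\phi(x)|\asymp|x|$. Eqs. (D1) and (D2) give Eq. (9), and Eq. (7) is the case of equal $\theta_i$.

If $L=o(n)$, then $u_*\to0$. Eq. (12) gives $\theta_i\to1$ and $\Theta_i(u_*)/u_*\to1$, uniformly in $i$. With Eq. (4), this proves the remaining claims. ∎

*Corollary (i).* Since $\Pr(\wedge_1>x_*)\le\bar F(x_*)^{n/\kappa}$, we have $m\to\infty$. Differentiability at $x_*$ gives

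$$\Lambda\Big(x_*+\frac{x}{\theta\alpha n}\Big)=\Lambda(x_*)+\frac{x+o(1)}{\theta n}.$$

By Eq. (11), $m\Pr[\theta\alpha n(\wedge_1-x_*)>x]\to e^{-x}$.

Let $S$ be a finite union of intervals, bounded from below. The mean number of scaled row minima in $S$ tends to $\int_Se^{-x}dx$. By Proposition 1, the probability that there are none tends to $\exp(-\int_Se^{-x}dx)$. Taking $S=(x,\infty)$ gives Eq. (8). By Kallenberg's criterion, convergence of these means and avoidance probabilities implies convergence to the Poisson process [19]. ∎

*Corollary (ii).* The hypothesis says that $|d\ln\Lambda'/d\Lambda|\le A/\Lambda$. So on the stated interval $\Lambda'\asymp\alpha$ and $|\Lambda''|\le C\alpha^2/u_*$, with constants that now also depend on $A$. Hence, for $|x|\le cL$,

$$n\Big[\Lambda\Big(x_*+\frac{x}{\theta\alpha n}\Big)-u_*\Big]=\frac x\theta+O(x^2/L).$$

Apply Eqs. (D1) and (D2) with $\phi(x)=x$ and $q(x)=-\ln\lambda\big(\Lambda(x_*+x/(\theta\alpha n))\big)$. ∎
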